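\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DPP}{\mathrm{DPP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Extremal Process of Every Type in a Cascading Family of\\
Branching Brownian Motions}
\author{Claude}
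\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the cascade of branching Brownian motions in which particles of
type $n$ create particles of type $n+1$ at rate $\alpha$. For every type
$n=n(t)$ that is present at time $t$ with probability tending to one, and such
that $n/t$ converges, we prove that the extremal process converges to a
decorated Cox process. The centering is the level above which the expected
number of type-$n$ particles equals $t$, and the limit depends only on
$\lim n/t$. When $n=o(t)$ the limit is that of standard branching Brownian
motion, and distinct types are asymptotically independent given the derivative
martingale. For fixed $n$ this proves a conjecture of Belloum.
\end{abstract}

\bigskip

\section{Introduction}
\label{sec:introduction}

In a branching Brownian motion (BBM), particles follow independent standard
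Brownian motions and split in two at rate one. Write $X_u(t)$ for the position
of a particle $u$ at time $t$. Bramson \cite{Bramson78,Bramson83} showed that
the rightmost particles lie at a tight distance from
\[
m_t:=\sqrt2t-\frac{3}{2\sqrt2}\log t .
\]
Lalley and Sellke \cite{LS87} proved that the derivative martingale
$\sum_u(\sqrt2t-X_u(t))e^{\sqrt2X_u(t)-2t}$ has an almost sure limit
$Z_\infty>0$, and that the distribution function of the centered maximum tends
to $\E[\exp\{-C^*Z_\infty e^{-\sqrt2x}\}]$ for a constant $C^*>0$.

Given a random measure $\Xi$ on $\R$ and a point process $\calD$ whose largest
atom is at $0$, let $\DPP(\Xi,\calD)$ denote the decorated Cox process
$\sum_i\sum_{d\in\calD_i}\delta_{\xi_i+d}$. Here $(\xi_i)$ is conditionally
Poisson with intensity $\Xi$, and the $\calD_i$ are independent copies of
$\calD$, independent of everything else. A\"id\'ekon, Berestycki, Brunet and
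Shi \cite{ABBS13} and Arguin, Bovier and Kistler \cite{ABK13} proved that
there is a decoration $\calD$ such that
\begin{equation}\label{eq:standard}
\sum_u\delta_{X_u(t)-m_t}\ \Longrightarrow\
\DPP\big(C^*\sqrt2Z_\infty e^{-\sqrt2x}\dd x,\ \calD\big)
\end{equation}
in law for the vague topology.

This article concerns a cascade of such processes. Particles have types
$0,1,2,\dots$. Each type evolves as a BBM, and every particle of type $n$ also
creates particles of type $n+1$ at rate $\alpha>0$. The system starts with one
particle of type $0$ at the origin, and $\calN_t^n$ is the set of type-$n$
particles at time $t$. The types $0,\dots,k-1$ form the $k$-type cascade of
Belloum \cite{Belloum}, whose types are numbered from $1$. In our numbering,
Conjecture~1.2 of \cite{Belloum} says that for fixed $n$
\begin{equation}\label{eq:conjecture}
\sum_{u\in\calN_t^n}\delta_{X_u(t)-m_t-\frac n{\sqrt2}\log t}\ \Longrightarrow\
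\DPP\Big(\frac{\alpha^n}{n!}C^*\sqrt2Z_\infty e^{-\sqrt2x}\dd x,\ \calD\Big).
\end{equation}

We prove \eqref{eq:conjecture} as a special case of a theorem in which the
type may grow with $t$. At time $t$ the number of types present is of order
$t$, and the theorem covers all those that are present with high probability.
The limit \eqref{eq:standard} persists for all $n=o(t)$, with a centering that
departs from the one suggested by \eqref{eq:conjecture} once $n$ reaches the
order $\sqrt t/\log t$. For $n\sim ct$ the limit is driven by another
derivative martingale, indexed by $c$.

The proof uses no induction on the type. We regard position and type as the
two coordinates of one branching process and choose a linear combination of
them that is critical in the direction of the target. Along a typical extremal
lineage this combination is a Brownian bridge plus a multiple of an empirical
process. The main estimate is a ballot theorem for such paths that remains
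valid when the jumps become large and rare, and also when the Brownian
coefficient tends to zero.

\subsection{Relation with previous work}

Spreading speeds of reducible branching random walks were found by Biggins
\cite{Biggins12}. The phase diagram of two-type reducible BBM is due to Belloum
and Mallein \cite{BM21}, and its boundaries were studied by Ma and Ren
\cite{MaRenA,MaRenB}. The two closest works are \cite{Belloum}, which proves
\eqref{eq:conjecture} for $n=1$, and the paper of Stavrianidi
\cite{Stavrianidi}, which treats the associated Fisher--KPP system by PDE
methods and obtains, for every fixed $n$, the convergence in law of the
maximum, including the constant $\alpha^n/n!$. To our knowledge,
\eqref{eq:conjecture} was open for $n\ge2$, and neither growing types nor the
joint law of several types had been treated.

Fixing the type amounts to constraining one coordinate of a planar branching
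process. For non-lattice branching random walks in $\R^d$, Blanchet and Zhang
\cite{BZ24} proved tightness of the maximum of one coordinate among the
particles whose other coordinates are bounded. Here one coordinate is lattice,
the direction depends on $t$ and may degenerate, and we obtain convergence in
law. Derivative martingales indexed by a direction also govern the extremes of
BBM in $\R^d$ \cite{BKLMZ24}.

Several of our tools come from the one-type theory. We decompose a path
according to its minimum as A\"id\'ekon does in \cite{Aidekon13}, and cut
walks into three pieces as in \cite{AS10}. The truncated first and second
moment scheme is in the spirit of Bramson, Ding and Zeitouni \cite{BDZ16}, and
the dichotomy between early and late branching goes back to \cite{ABK11}. The
use of Harris' inequality for survival probabilities can be found in
\cite{DSW18}. Deducing the decorated structure from a translation property is
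the route of Maillard \cite{Maillard13} and Madaule \cite{Madaule17}.

\subsection{Main theorem}

The expected number of type-$n$ particles at time $t$ is
$\mu_{t,n}:=e^t(\alpha t)^n/n!$. When $\mu_{t,n}>2t$, define $m_{t,n}>0$ and
$\theta_{t,n}$ by
\begin{equation}\label{eq:centering}
\mu_{t,n}\,\Pp(B_t>m_{t,n})=t,\qquad \theta_{t,n}:=m_{t,n}/t,
\end{equation}
where $B$ is a standard Brownian motion. The extremal process of type $n$ is
\[
\calE_{t,n}:=\sum_{u\in\calN_t^n}\delta_{\theta_{t,n}(X_u(t)-m_{t,n})}.
\]

Let $g(c):=1+c+c\log(\alpha/c)$, with $g(0):=1$. This function is concave and
has a unique positive zero $c_*$, which exceeds $e\alpha$. For $c\in[0,c_*]$
put $\theta_c:=\sqrt{2g(c)}$, and for $c>0$ put $\lambda_c:=\log(c/\alpha)$.
Let $\calN_s$ be the set of all particles at time $s$. Write $X_u(s)$ and
$J_u(s)$ for the position and the type of the ancestor of $u$ at time $s$, and
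set
\begin{equation}\label{eq:Vc}
V_u^c(s):=\theta_c\big(\theta_cs-X_u(s)\big)-\lambda_c\big(J_u(s)-cs\big),
\qquad
Z_s^c:=\sum_{u\in\calN_s}V_u^c(s)e^{-V_u^c(s)}.
\end{equation}
For $c=0$ we set $V_u^0(s):=\sqrt2(\sqrt2s-X_u(s))$ if $J_u(s)=0$, and
$V_u^0(s):=+\infty$ otherwise; particles of infinite value are left out of all
sums. Along the integers, $Z_s^c$ has an almost sure limit $Z^c\in(0,\infty)$
(see Section~\ref{sec:many-to-one}). In particular $Z^0=\sqrt2Z_\infty$, where
$Z_\infty$ refers to the BBM of type $0$.

\begin{theorem}[Extremal process of an arbitrary type]\label{thm:main}
For each $c\in[0,c_*]$ there are a constant $C_c\in(0,\infty)$ and a point
process $\calD_c$ with largest atom at $0$ such that the following holds.
\begin{enumerate}
\item[(i)] Let $t\to\infty$ and let $n=n(t)$ satisfy
\begin{equation}\label{eq:hyp}
\mu_{t,n}/t\to\infty,\qquad n/t\to c .
\end{equation}
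Then $\calE_{t,n}\Longrightarrow\DPP(C_cZ^ce^{-x}\dd x,\calD_c)$ for the vague
topology, and for all $x\in\R$
\begin{equation}\label{eq:max}
\Pp\Big(\theta_{t,n}\big(\max_{u\in\calN_t^n}X_u(t)-m_{t,n}\big)\le x\Big)
\longrightarrow\E\big[\exp\{-C_cZ^ce^{-x}\}\big].
\end{equation}
\item[(ii)] $C_0=\sqrt{2\pi}\,C^*$, and $\calD_0$ is $\calD$ dilated by the
factor $\sqrt2$.
\item[(iii)] Let $n_1(t),\dots,n_p(t)$ satisfy \eqref{eq:hyp} with limits
$c_1,\dots,c_p$. Suppose that for all $a\ne b$, either $|n_a-n_b|\to\infty$,
or $c_a=c_b=0$ and $n_a\ne n_b$. Then $\calE_{t,n_1},\dots,\calE_{t,n_p}$
converge jointly, and together with $(Z^{c_1},\dots,Z^{c_p})$. Given this
vector, the $p$ limits are independent.
\end{enumerate}
\end{theorem}

For sublinear types the centering can be written explicitly. Put
\[
\widetilde m_{t,n}:=\Big[2t\Big(t+\log\frac{(\alpha t)^n}{n!}
-\frac32\log t\Big)\Big]^{1/2}.
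\]

\begin{corollary}[Sublinear types]\label{cor:sublinear}
If $n=o(t)$, then $\sum_{u\in\calN_t^n}\delta_{X_u(t)-\widetilde m_{t,n}}$
converges to the limit in \eqref{eq:standard}, and its largest atom converges
in law to the largest atom of that limit. The same is true if the sum runs over
all particles of type at most $n$. Moreover, for $n=o(t)$,
\begin{equation}\label{eq:expansion}
\widetilde m_{t,n}=m_t+\frac1{\sqrt2}\log\frac{(\alpha t)^n}{n!}+o(1)
\quad\text{if and only if}\quad n=o\Big(\frac{\sqrt t}{\log t}\Big).
\end{equation}
In particular \eqref{eq:conjecture} holds for every fixed $n$.
\end{corollary}

The first condition in \eqref{eq:hyp} cannot be weakened, since the limit in
Theorem~\ref{thm:main} is almost surely nonzero.

\begin{proposition}[Range of types]\label{prop:range}
For any $n=n(t)$, we have $\Pp(\calN_t^n\neq\emptyset)\to1$ if and only if
$\mu_{t,n}/t\to\infty$.
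\end{proposition}

\subsection{Organization of the paper}

Section~\ref{sec:model} introduces the critical coordinate, and
Section~\ref{sec:many-to-one} gives the first and second moment formulas.
Section~\ref{sec:estimates} proves the ballot estimates.
Section~\ref{sec:localization} localizes the paths and the branching times of
extremal particles. The three results above are proved in
Section~\ref{sec:proof-main}, and Section~\ref{sec:discussion} contains
comments on the linear regime.

\section{Model and preliminary notation}
\label{sec:model}

A particle of type $i$ is replaced at rate $1$ by two particles of type $i$,
and at rate $\alpha$ by one particle of type $i$ and one of type $i+1$. An
increase of the type along a lineage is called a mutation. We write
$(\calF_s)$ for the natural filtration and $u\succeq v$ if $u$ descends from
$v$. Test functions belong to the set $C_c^+(\R)$ of nonnegative continuous
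functions with compact support.

Call $(t,n)$ \emph{admissible} if $\mu_{t,n}\ge10t$ and $t\ge t_0$, where
$t_0$ is a large constant depending on $\alpha$. To such a pair we attach
\[
\rho:=\frac nt,\quad \theta:=\theta_{t,n},\quad \lambda:=\log\frac\rho\alpha,
\quad \kappa:=g(\rho)-\frac{\theta^2}2,\quad \sigma^2:=\theta^2+\rho\lambda^2,
\quad \pi_n:=\frac{e^{-n}n^n}{n!},
\]
with $\lambda:=0$ if $n=0$, and the weight
\[
\omega(s):=(1+s)(1+\theta^2s)^{1/2}(1+\rho s)^{1/2}.
\]
Constants $C$, and those implicit in $\asymp$, depend only on $\alpha$ unless
a subscript says otherwise. They never depend on the admissible pair.

\begin{lemma}[Parameters]\label{lem:parameters}
For admissible $(t,n)$ the following hold.
\begin{enumerate}
\item[(a)] $\rho<c_*$, $t^{-1/2}\le\theta\le C$ and $0\le\kappa\le C(\log t)/t$.
\item[(b)] Either $\theta\ge1$, or $\rho>e\alpha$ and hence $1<\lambda\le C$.
Moreover $\sigma^2\asymp1$, and $\rho|\lambda|^r\le C_r$ for every $r\ge0$.
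\item[(c)] $e^{\kappa s}\le C\omega(s)\le C'(1+s)^2$ for $0\le s\le t$.
\item[(d)] Under \eqref{eq:hyp}, $\theta^2t\to\infty$ and
$e^{\kappa t}\sim t\,\theta\sqrt{2\pi t}/\pi_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu_{t,n}=e^{tg(\rho)}\pi_n$ with $\pi_n\le1$, so $g(\rho)>0$. By
\eqref{eq:centering}, $\Pp(B_1>\theta\sqrt t)=t/\mu_{t,n}\le1/10$, which gives
$\theta\sqrt t\ge1$, and
\[
e^{\kappa t}=\frac t{\pi_n}\cdot\frac{e^{-\theta^2t/2}}{\Pp(B_1>\theta\sqrt t)} .
\]
The right side is at least $1$, so $\kappa\ge0$ and $\theta^2\le2\max g$. The
Gaussian tail estimate and $\pi_n\asymp(1+n)^{-1/2}$ give
$e^{\kappa t}\asymp\omega(t)\le Ct^2$, and also (d). This proves (a). If
$\rho\le e\alpha$ then $g(\rho)\ge1$, so $\theta\ge1$ for $t_0$ large, and (b)
follows. Finally $\log\omega$ is concave and vanishes at $0$, so
$\omega(s)\ge\omega(t)^{s/t}\ge e^{\kappa s}/C$.
\end{proof}

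The \emph{critical coordinate} attached to $(t,n)$ is
\[
V_u(s):=\theta\big(\theta s-X_u(s)\big)-\lambda\big(J_u(s)-\rho s\big),
\]
except that $V_u(s):=+\infty$ when $n=0$ and $J_u(s)\ge1$. It is chosen so that
\[
\calE_{t,n}=\sum_{u\in\calN_t^n}\delta_{-V_u(t)} .
\]
Under \eqref{eq:hyp} we have $\theta\to\theta_c$ and
$\sigma^2\to\sigma_c^2:=\theta_c^2+c\lambda_c^2>0$, where $\sigma_0^2:=2$. For
a fixed time $R$ and $u\in\calN_R$, the path $V_u$ converges to $V_u^c$
uniformly on $[0,R]$ if $V_u^c(R)<\infty$. Otherwise $V_u(R)\to+\infty$.

\section{Many-to-one formulas}
\label{sec:many-to-one}

Let $P$ be a Poisson process of rate $\rho$, independent of $B$. Under $\Pp_x$
put
\[
S_s:=x+\theta B_s-\lambda(P_s-\rho s).
\]
This is a centered L\'evy process of variance $\sigma^2$. By
Lemma~\ref{lem:parameters}(b), every moment of $(S_1-S_0,P_1)$ is bounded
uniformly in $(t,n)$.

\begin{lemma}[Many-to-one]\label{lem:many-to-one}
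For every $x\in\R$ and every nonnegative path functional $F$,
\[
\E\sum_{u\in\calN_s}F\big((x+V_u(r),J_u(r))_{r\le s}\big)
=e^{\kappa s}\,\E_x\big[e^{S_s-x}F\big((S_r,P_r)_{r\le s}\big)\big].
\]
Consequently, for $z\in\R$,
\begin{equation}\label{eq:doob}
\Pp\big(\exists r\le s,\ \exists u\in\calN_r:\ V_u(r)<-z\big)\le e^{\kappa s-z}.
\end{equation}
Both statements hold for $V^c$, with parameters $(c,\theta_c,\lambda_c)$ and
$\kappa=0$.
\end{lemma}

\begin{proof}
The expected sum over $\calN_s$ of a functional of $(X_u,J_u)$ is
$e^{(1+\alpha)s}$ times its expectation for a Brownian motion and an
independent Poisson process of rate $\alpha$. Weighting this law by
$e^{-V(s)}$ adds the drift $\theta$ to the first component and changes the
rate of the second to $\alpha e^\lambda=\rho$. The total mass is
$\exp\{s(1+\rho-\rho\lambda-\theta^2/2)\}=e^{\kappa s}$. For $n=0$ the same
computation is made with the BBM of type $0$. The bound \eqref{eq:doob} is the
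maximal inequality for the martingale $e^{-\kappa r}\sum_ue^{-V_u(r)}$.
\end{proof}

Let $\calG\subset\calN_t$ be defined by a condition on the ancestral path
$(X_u,J_u)$. For $v\in\calN_s$, let $f_s(v)$ be the expected number of
descendants of $v$ in $\calG$, given $\calF_s$. Let $f_s^+(v)$ be the same
quantity after the type of $v$ has been raised by one at time $s$. Put
\[
\Gamma_\calG(s):=\E\sum_{v\in\calN_s}\big(f_s(v)^2+f_s^+(v)^2\big).
\]

\begin{lemma}[Many-to-two]\label{lem:many-to-two}
For two such sets $\calG,\calG'$ and an interval $I\subset[0,t]$, the expected
number of pairs $(u,u')\in\calG\times\calG'$ whose lineages separate during
$I$ is at most $(1+\alpha)\int_I(\Gamma_\calG(s)+\Gamma_{\calG'}(s))\dd s$.
\end{lemma}

\begin{proof}
Summing over branching events and using the branching property, the expectation
equals
\[
\int_I\E\sum_{v\in\calN_s}\big[2f_sf_s'+\alpha f_sf_s'^{+}+\alpha f_s^+f_s'\big](v)\dd s,
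\]
where primes refer to $\calG'$. Apply $2ab\le a^2+b^2$ to each term.
\end{proof}

For $c\in[0,c_*]$, the values $V_u^c(R)$ at integer times $R$ form a
supercritical branching random walk that never dies out. By
Lemma~\ref{lem:many-to-one}, in its first generation,
\[
\E\sum e^{-V^c}=1,\qquad \E\sum V^ce^{-V^c}=0,\qquad
\E\sum(V^c)^2e^{-V^c}=\sigma_c^2\in(0,\infty).
\]
The same decomposition over branching events shows that $\sum(1+e^{-V^c})$ is
square integrable. For any branching random walk with these properties,
lattice or not, it is known (\cite{BK04}, \cite[Appendix~A]{Aidekon13}) that
almost surely, as $R\to\infty$,
\begin{equation}\label{eq:martingales}
W_R^c:=\sum_{u\in\calN_R}e^{-V_u^c(R)}\longrightarrow0,\qquad
Z_R^c\longrightarrow Z^c\in(0,\infty).
\end{equation}
It is also known \cite{Mallein16} that
\begin{equation}\label{eq:tight}
\Big(\min_{u\in\calN_R}V_u^c(R)-\tfrac32\log R\Big)_{R\ge1}\ \text{ is tight.}
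\end{equation}
We use \eqref{eq:tight} only for Proposition~\ref{prop:range}.

\section{Brownian and Poisson estimates}
\label{sec:estimates}

Let $\tau:=\inf\{s:S_s<0\}$. The dual process is
$\widehat S_s:=y-\theta\widehat B_s+\lambda(\widehat P_s-\rho s)$, where
$(\widehat B,\widehat P)$ is an independent copy of $(B,P)$. Its law is
$\widehat\Pp_y$, and its first passage time below $0$ is $\widehat\tau$.

Given $S_s=y$ and $P_s=j$, the path of $S$ is the bridge
\begin{equation}\label{eq:bridge}
r\longmapsto x+\frac rs(y-x)+\theta b_r
-\lambda\Big(\sum_{i\le j}\one_{\{U_i\le r\}}-\frac{jr}s\Big),
\end{equation}
where $b$ is a Brownian bridge of length $s$ and the $U_i$ are independent and
uniform on $[0,s]$. For $x,y\ge0$ define
\begin{equation}\label{eq:q}
q_s(x,y;j):=\Pp(P_s=j)\,
\frac{\exp\big\{-\frac{(y-x+\lambda(j-\rho s))^2}{2\theta^2s}\big\}}{\theta\sqrt{2\pi s}}\,
\Pp\big(\text{the bridge \eqref{eq:bridge} stays}\ge0\big).
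\end{equation}
This is the density in $y$ of $\Pp_x(\tau>s,\,S_s\in\mathrm dy,\,P_s=j)$. By
time reversal it is also the density in $x$ of
$\widehat\Pp_y(\widehat\tau>s,\,\widehat S_s\in\mathrm dx,\,\widehat P_s=j)$.
Together with the Markov property this gives, for $2s<T$,
\begin{equation}\label{eq:three}
q_T(x,y;j)=\E_x\otimes\widehat\E_y\Big[
q_{T-2s}\big(S_s,\widehat S_s;j-P_s-\widehat P_s\big);\ \tau>s,\ \widehat\tau>s\Big].
\end{equation}

\begin{lemma}[Killing estimates]\label{lem:killing}
For $x,s\ge0$,
\[
x\le\E_x[S_s;\tau>s]\le x+C,\qquad
\Pp_x(\tau>s)\le\frac{C(1+x)}{\sqrt{1+s}} .
\]
The same bounds hold for $\widehat S$.
\end{lemma}

\begin{proof}
The argument does not depend on the sign of the jumps. By optional stopping,
$\E_x[S_s;\tau>s]=x+\E_x[|S_\tau|;\tau\le s]$. We have $S_\tau=0$ unless the
process exits by a downward jump. Such a jump has size $\ell:=|\lambda|$ and
starts in $[0,\ell]$. Hence $|S_\tau|\le\ell$, which suffices if $\theta<1$, by
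Lemma~\ref{lem:parameters}(b).

Suppose that $\theta\ge1$ and that the jumps are downward. From any point of
$[0,\ell]$, the process is negative after time $\ell^2$ with probability at
least $\Pp(\theta B_1<-1-\rho\ell^2)\ge1/C$. So the expected time spent in
$[0,\ell]$ before $\tau$ is at most $C\ell^2$. Since jumps occur at rate
$\rho$, we get $\E_x[|S_\tau|;\tau<\infty]\le C\rho\ell^3\le C'$.

For the second bound let $s\ge1$. The variable $S_s-x$ is centered, with
variance $\sigma^2s$ and fourth moment at most $Cs^2$. H\"older's inequality
gives $\E_x(S_s-x)_+\ge\sqrt s/C$. Both $(S_s-x)_+$ and $\one_{\{\tau>s\}}$ are
nondecreasing functions of the increments. Harris' inequality, applied on
dyadic grids, gives in the limit
\[
\Pp_x(\tau>s)\,\E_x(S_s-x)_+\le\E_x[(S_s-x)_+;\tau>s]\le x+C.\qedhere
\]
\end{proof}

For $0\le i\le t-1$, let $q_t^{(i)}$ be defined as $q_t$, with the additional
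requirement that the bridge goes below $1$ during $[i,i+1]$.

\begin{lemma}[Local upper bounds]\label{lem:local}
For $x,y,s\ge0$ and every integer $j$,
\begin{align}
\Pp_x(\tau>s,\,S_s\in[y,y+1],\,P_s=j)&\le C(1+x)(1+y)/\omega(s),\label{eq:loc1}\\
\Pp_x(\tau>s,\,S_s\in[y,y+1])&\le C(1+x)(1+y)(1+s)^{-3/2},\label{eq:loc2}\\
q_s(x,y;j)&\le C(1+x)(1+y)/\omega(t)\qquad\text{if }t/4\le s\le t,\label{eq:loc3}\\
q_t^{(i)}(x,y;j)&\le\frac{C(1+x)(1+y)}{\omega(t)\,(1+\min\{i,t-1-i\})^{3/2}}.\label{eq:loc4}
\end{align}
The same bounds hold for the dual process.
\end{lemma}

\begin{proof}
Cut $[0,s]$ into three equal parts. On the events in \eqref{eq:loc1} and
\eqref{eq:loc2}, the first part stays nonnegative, and so does the reversed
last part when started from $y+1$. By Lemma~\ref{lem:killing} this has
probability at most $C(1+x)(1+y)/(1+s)$. Given these two parts, the increment
of $S$ over the middle part must lie in a given unit interval.

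For \eqref{eq:loc1} the increment of $P$ is prescribed as well, and the
conditional probability is at most $C(1+\rho s)^{-1/2}(1+\theta^2s)^{-1/2}$.
For \eqref{eq:loc2} it is at most $C(1+s)^{-1/2}$: use the Gaussian component
if $\theta\ge1$, and the Poisson component if $\rho>e\alpha$ and $\lambda>1$.
For \eqref{eq:loc3} use \eqref{eq:three} in the same way. By \eqref{eq:q} and
$\theta^2t\ge1$, the middle kernel is at most
$C(1+\rho t)^{-1/2}(1+\theta^2t)^{-1/2}$.

For \eqref{eq:loc4} we may assume by time reversal that $i\le(t-1)/2$. Apply
\eqref{eq:loc3} on $[i+1,t]$. With $\Delta:=\sup_{r\le1}|S_r-S_0|$, this gives
\[
q_t^{(i)}(x,y;j)\le\frac{C(1+y)}{\omega(t)}\,\E_x[\psi(S_i);\tau>i],\qquad
\psi(x'):=\E[1+x'+\Delta;\ \Delta>x'-1].
\]
Doob's inequality gives $\E\Delta^4\le C$, so $\psi(x')\le C(1+x')^{-3}$.
Summing \eqref{eq:loc2} over unit intervals completes the proof.
\end{proof}

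\begin{lemma}[Ballot asymptotics]\label{lem:ballot}
Assume \eqref{eq:hyp}. Fix $L\ge0$, $y\ge0$ and an integer $i\ge0$, with $i=0$
if $c=0$. Let $x_t\ge0$ converge to $x$. Then
\[
\limsup_{t\to\infty}\Big|e^{\kappa t}q_{t-L}(x_t,y;n-i)-\frac{2xy}{\sigma_c^2}\Big|
\le C(1+x+y),
\]
where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Put $T=t-L$ and $j=n-i$. Then $j-\rho T=\rho L-i$. Our assumption on $i$
implies that $\lambda(j-\rho T)$ is bounded, and that
$|j-\rho T|=o(1)\sqrt n$. Fix $\eps\in(0,1/4)$, let $s=\eps T$ and
$T'=T-2s$, and use \eqref{eq:three}.

\smallskip
\noindent\emph{Step 1: the two end pieces.}
Call the first piece typical if
\[
S_s\ge\eps^{3/4}\sqrt T,\qquad |B_s|\le\eps^{1/4}\sqrt T,\qquad
|P_s-\rho s|\le\eps^{1/4}\sqrt{\rho T},
\]
and make the same definition for the dual piece. We claim that
\begin{equation}\label{eq:atypical}
\limsup_{t\to\infty}\E_{x_t}[1+S_s;\ \tau>s,\ \text{not typical}]
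\le C\eps^{1/4}(1+x).
\end{equation}
Failure of the first condition contributes at most
$(1+\eps^{3/4}\sqrt T)\,\Pp_{x_t}(\tau>s)$, and Lemma~\ref{lem:killing}
applies. For the other two, let $M_r$ be $B_r$ or $(P_r-\rho r)/\sqrt\rho$;
the third condition always holds if $\rho=0$. By Lemma~\ref{lem:killing},
$\E_{x_t}[s\wedge\tau]\le C(1+x_t)\sqrt s$. Optional stopping gives
\[
\E_{x_t}[M_s^2;\tau>s]\le C(1+x_t)\sqrt s,\qquad
\E_{x_t}[S_s^2;\tau>s]\le x_t^2+C(1+x_t)\sqrt s .
\]
Bound the indicator of failure by $|M_s|/(\eps^{1/4}\sqrt T)$ and use the
Cauchy--Schwarz inequality. This proves \eqref{eq:atypical}. The dual piece is
treated in the same way.

\smallskip
\noindent\emph{Step 2: the middle piece.}
Suppose that both end pieces are typical, and write $x'=S_s$,
$y'=\widehat S_s$ and $j'=j-P_s-\widehat P_s$. For large $t$,
\[
\eps^{3/4}\sqrt T\le x',y'\le C\eps^{1/4}\sqrt T,\qquad
|j'-\rho T'|\le3\eps^{1/4}\sqrt n .
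\]
Let $o_\eps(1)$ denote a quantity that tends to zero, uniformly over typical
end pieces, when $t\to\infty$ and then $\eps\to0$. We estimate the three
factors of $q_{T'}(x',y';j')$ in \eqref{eq:q}.

The Poisson factor is $(1+o_\eps(1))\pi_n$. To see this, note that
$\rho T'=(1+o_\eps(1))n$ and argue along subsequences. If $n\to\infty$, use the
local limit theorem for the Poisson law. If $n$ is constant, then eventually
$j'=n$, and the mean $\rho T'$ tends to $n$.

In the Gaussian factor,
\[
y'-x'+\lambda(j'-\rho T')=y-x_t+\lambda(j-\rho T)-\theta(B_s+\widehat B_s).
\]
Since $\theta\sqrt t\to\infty$, this is $o_\eps(1)\,\theta\sqrt t$. The
Gaussian factor is therefore $(1+o_\eps(1))/(\theta\sqrt{2\pi t})$.

For the last factor, rescale time by $T'$ and space by $\sqrt{T'}$ in
\eqref{eq:bridge}. The random part becomes $\theta$ times a standard Brownian
bridge, minus $\lambda\sqrt{j'/T'}$ times an independent uniform empirical
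process of $j'$ points. If $c>0$, then $j'/T'\to c$ and Donsker's theorem
applies. If $c=0$, then $\lambda^2j'/T'\le4\rho\lambda^2\to0$, and the supremum
norms of uniform empirical processes are tight. In both cases the random part
converges uniformly in law to $\sigma_c$ times a standard Brownian bridge. For
fixed $\eps$, the rescaled endpoints stay in a compact subset of $(0,\infty)$.
Hence the last factor is
\[
1-\exp\Big\{-\frac{2x'y'}{\sigma_c^2T'}\Big\}+o(1)
=(1+o_\eps(1))\frac{2x'y'}{\sigma_c^2t},
\]
where we used $\eps^{3/2}\le x'y'/T\le C\eps^{1/2}$. With
Lemma~\ref{lem:parameters}(d) we obtain
\[
e^{\kappa t}q_{T'}(x',y';j')=(1+o_\eps(1))\,2x'y'/\sigma_c^2 .
\]

\smallskip
\noindent\emph{Step 3: conclusion.}
For arbitrary end pieces, $e^{\kappa t}q_{T'}(x',y';j')\le C(1+x')(1+y')$ by
\eqref{eq:loc3}. Inserting Steps 1 and 2 in \eqref{eq:three} gives
\[
e^{\kappa t}q_T(x_t,y;j)=\frac2{\sigma_c^2}\,\E_{x_t}[S_s;\tau>s]\,
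\widehat\E_y[\widehat S_s;\widehat\tau>s]+o_\eps(1).
\]
By Lemma~\ref{lem:killing}, the product of the two expectations differs from
$x_ty$ by at most $C(1+x_t+y)$. Let $t\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Localization of relevant lineages}
\label{sec:localization}

Fix $A\ge0$ and $K\ge1$. A particle $u\in\calN_t^n$ is \emph{high} if
$V_u(t)\le A$. It is \emph{good} if, in addition, $V_u(s)\ge-K$ for all
$s\le t$. Let $\calG$ be the set of good particles. Constants $C_K$ may depend
on both $K$ and $A$.

\begin{proposition}[Path localization]\label{prop:barrier}
For every admissible $(t,n)$,
\[
\Pp(\text{some high particle is not good})\le C_AK^{-2}.
\]
\end{proposition}

\begin{proof}
For an integer $z\ge1$, let $E_z$ be the event that some high particle $u$ has
$\inf_{s\le t}V_u(s)\in[-z-1,-z)$. It suffices to prove
$\Pp(E_z)\le C_Az^{-3}$ and to sum over $z\ge\lfloor K\rfloor$. Put
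$r=z^{10}+1$. We distinguish three cases according to a time at which
$V_u<-z$.

\smallskip
\noindent\emph{Early times.}
By \eqref{eq:doob} and Lemma~\ref{lem:parameters}(c), the probability that any
particle goes below $-z$ by time $\min\{2r,t\}$ is at most $Cr^2e^{-z}$. We may
thus assume $t>2r$ and consider only times in $[r,t]$.

\smallskip
\noindent\emph{Intermediate times.}
A time in $[r,t-r]$ lies in $[i,i+1]$ for an integer $i$ with
$\min\{i,t-1-i\}\ge z^{10}$. Shift the path up by $z+1$. By
Lemma~\ref{lem:many-to-one} and \eqref{eq:loc4}, the expected number of such
high particles is at most
\[
e^{\kappa t}\sum_i\int_0^{z+1+A}e^{y-z-1}q_t^{(i)}(z+1,y;n)\dd y
\le C_Az^2\sum_{i\ge z^{10}}i^{-3/2}\le C_A'z^{-3}.
\]

\smallskip
\noindent\emph{Late times.}
Consider the particles $v\in\calN_{t-r}$ of type $n-j$ whose path has stayed
above $-z-1$. By Lemma~\ref{lem:many-to-one} and \eqref{eq:loc3}, the expected
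number of them with $V_v(t-r)\in\mathrm dy$ is at most $Cz(2+z+y)e^y\dd y$.
Such a particle has a descendant that goes below $-z$ during $[t-r,t]$ with
probability at most $e^{\kappa r-y-z}$. It has a high descendant with
probability at most
\[
e^{\kappa r+A-y}\,\Pp_y(S_r\le A,\,P_r=j)
\le e^{\kappa r+A-y}\frac{Cr^{10}}{(1+(y-A)_+)^6(1+j)^4}.
\]
The last step is Markov's inequality with
$\E_y[(1+|S_r-y|)^6(1+P_r)^4]\le Cr^{10}$. The probability that both happen is
at most the geometric mean of the two bounds. As $e^{\kappa r}\le Cr^2$, late
times contribute at most
\[
C_A\,z\,r^7e^{-z/2}\sum_{j\ge0}\int_{-z-1}^\infty
\frac{2+z+y}{(1+(y-A)_+)^3(1+j)^2}\dd y\le C_A'z^3r^7e^{-z/2}.
\]
Each of the three contributions is at most $C_Az^{-3}$.
\end{proof}

For $y\ge-K$ and $j\in\mathbb Z$, put $h(y):=(1+K+y)e^{-y}$ and
\[
F_r(y,j):=e^{\kappa r}\,\E_y\Big[e^{S_r-y};\ \inf_{[0,r]}S\ge-K,\ S_r\le A,\ P_r=j\Big].
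\]
Set $F_r(y,j):=0$ for $y<-K$. If the path of $v\in\calN_s$ has stayed above
$-K$, its expected number of good descendants is
$f_s(v)=F_{t-s}(V_v(s),n-J_v(s))$. Otherwise $f_s(v)=f_s^+(v)=0$.

\begin{proposition}[Branching-time localization]\label{prop:pairs}
For admissible $(t,n)$ and $0\le s\le t$, we have $f_s(v)\le C_Kh(V_v(s))$
whenever $V_v(s)\ge-K$. In particular $\E|\calG|\le C_K$. Moreover,
\[
\Gamma_\calG(s)\le C_K\big(1+\min\{s,t-s\}\big)^{-3/2}.
\]
\end{proposition}

\begin{proof}
Put $r=t-s$. Covering $[-K,A]$ by unit intervals, \eqref{eq:loc1} and
\eqref{eq:loc2} give
\begin{equation}\label{eq:F}
\sup_jF_r(y,j)\le C_Kh(y)\frac{e^{\kappa r}}{\omega(r)}\le C_K'h(y),\qquad
\sum_jF_r(y,j)\le C_Kh(y)\frac{e^{\kappa r}}{(1+r)^{3/2}} .
\end{equation}
This proves the first two claims. The function associated with $f_s^+$ is
$F_r^+(y,j)=F_r(y-\lambda,j-1)$, or zero if $n=0$. It also satisfies
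\eqref{eq:F}, because $h(y-\lambda)\le(1+|\lambda|)e^\lambda h(y)$ and
$\lambda\le C$. By Lemma~\ref{lem:many-to-one},
\[
\Gamma_\calG(s)=e^{\kappa s}\sum_j\int_{-K}^\infty e^yq_s(K,y+K;n-j)
\big(F_r(y,j)^2+F_r^+(y,j)^2\big)\dd y .
\]
If $s\le t/2$, bound each square by $C_Kh(y)^2e^{\kappa r}/\omega(t)$, and use
\eqref{eq:loc2} for $\sum_jq_s$. If $s>t/2$, bound the sum over $j$ of the
squares by $C_Kh(y)^2e^{\kappa r}(1+r)^{-3/2}$, and use \eqref{eq:loc3} for
$q_s$. The function $e^yh(y)^2$ decays exponentially, so in both cases we get
$C_Ke^{\kappa t}\omega(t)^{-1}(1+\min\{s,r\})^{-3/2}$. Conclude with
Lemma~\ref{lem:parameters}(c).
\end{proof}

\begin{lemma}[The last stage]\label{lem:last}
Let $1\le L\le t/2$. For every nonnegative function $\psi$,
\begin{equation}\label{eq:last}
\sum_j\int_{-K}^\infty\psi(y+K,j)\,e^yF_L(y,j)\dd y
\le e^{\kappa L+A}\int_0^{K+A}
\widehat\E_z\big[\psi(\widehat S_L,\widehat P_L);\widehat\tau>L\big]\dd z .
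\end{equation}
The expected number of good particles with at least $d$ mutations after time
$t-L$ is at most $C_{K,L}\,\Pp(P_L\ge d)^{1/2}$.
\end{lemma}

\begin{proof}
We have $e^yF_L(y,j)\le e^{\kappa L+A}\int_0^{K+A}q_L(y+K,z;j)\dd z$, so
\eqref{eq:last} follows by time reversal. The expected number in the second
claim is
\[
e^{\kappa(t-L)}\sum_{j\ge d}\int_{-K}^\infty q_{t-L}(K,y+K;n-j)\,e^yF_L(y,j)\dd y .
\]
Apply \eqref{eq:loc3}, then \eqref{eq:last} with
$\psi(y,j)=(1+y)\one_{\{j\ge d\}}$, and then the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof-main}

Throughout this section $t\to\infty$ along an arbitrary sequence, and $R,L\ge1$
are integers. Constants $C_K$ do not depend on $R$ or $L$. They depend on a
test function only through a number $A$ such that it vanishes on
$(-\infty,-A)$.

For $\phi\in C_c^+(\R)$, $y\ge-K$ and $j\ge0$, define
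\[
G(y,j):=\E\Big[1-\exp\Big\{-\sum_{u\in\calN_L^j}\phi\big(-y-V_u(L)\big)
\one_{\{y+\inf_{s\le L}V_u(s)\ge-K\}}\Big\}\Big].
\]
Define $G^c$ in the same way from $V^c$, so that $G^0(y,j)=0$ for $j\ge1$. Put
\begin{equation}\label{eq:gammaKL}
\gamma^c_{K,L}(\phi):=\frac2{\sigma_c^2}\sum_{j\ge0}\int_{-K}^\infty(y+K)\,e^yG^c(y,j)\dd y .
\end{equation}
For $w\in\calN_{t-L}$ and $v\in\calN_R$, let
\[
Y_w:=\sum_{u\in\calG,\ u\succeq w}\phi(-V_u(t)),\qquad
\Lambda_v:=\E\Big[\sum_{w\in\calN_{t-L},\ w\succeq v}(1-e^{-Y_w})\,\Big|\,\calF_R\Big].
\]
Note that $\Lambda_v\le f_R(v)$. Finally let
$\Omega_{c,K}:=\{\inf_{s,u}V_u^c(s)>-K\}$. By \eqref{eq:doob} this event has
probability at least $1-e^{-K}$.

\begin{proposition}[Conditional Laplace exponent]\label{prop:exponent}
Assume \eqref{eq:hyp}. Then $\gamma^c_{K,L}(\phi)\le C_K$, and almost surely on
$\Omega_{c,K}$,
\[
\limsup_{t\to\infty}\Big|\sum_{v\in\calN_R}\Lambda_v-\gamma^c_{K,L}(\phi)Z^c\Big|
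\le C_K\big(W_R^c+|Z_R^c-Z^c|+L^{-1/2}Z^c\big).
\]
\end{proposition}

\begin{proof}
Let $\nu_t$ and $\nu$ be the measures on $[-K,\infty)\times\mathbb Z_+$ with
densities $e^yG(y,j)$ and $e^yG^c(y,j)$. The convergence of $V$ to $V^c$,
noted in Section~\ref{sec:model}, gives $G(y,j)\to G^c(y,j)$ for every $j$ and
all but countably many $y$. Also $G\le F_L$ and $e^{\kappa L}\to1$. Hence
\eqref{eq:last}, Lemma~\ref{lem:killing} and Fatou's lemma give
\begin{equation}\label{eq:nu}
\int\mathrm d\nu\le C_KL^{-1/2},\qquad \int(y+K)\dd\nu\le C_K .
\end{equation}
The second bound is the first claim. By \eqref{eq:last} and the uniform moment
bounds on $(\widehat S_L,\widehat P_L)$, the measures $(1+K+y)\nu_t$ are tight.

Work on $\Omega_{c,K}$ and fix $v\in\calN_R$. If $V_v^c(R)=\infty$, then
$\Lambda_v\le C_Kh(V_v(R))\to0$. Otherwise $x_t:=V_v(R)$ converges to
$x:=V_v^c(R)$, and for large $t$ the path of $V_v$ stays above $-K$ on $[0,R]$.
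By the branching property and Lemma~\ref{lem:many-to-one},
\[
\Lambda_v=e^{-x_t-\kappa(R+L)}\int
e^{\kappa t}q_{t-R-L}\big(x_t+K,\,y+K;\,n-J_v(R)-j\big)\dd\nu_t(y,j).
\]
By \eqref{eq:loc3} the integrand is at most $C(1+K+x_t)(1+K+y)$. Tightness
therefore reduces the limit to compact sets of $(y,j)$, on which we apply
Lemma~\ref{lem:ballot} and the reverse Fatou lemma. When $c=0$ we have
$J_v(R)=0$, and the terms $j\ge1$ vanish in the limit because $G(y,j)\to0$. So
in that case the lemma is needed only with $i=0$. Using \eqref{eq:nu}, we get
\begin{align*}
\limsup_{t\to\infty}\big|\Lambda_v-\gamma^c_{K,L}(\phi)(x+K)e^{-x}\big|
&\le Ce^{-x}\int\big(1+(x+K)+(y+K)\big)\dd\nu\\
&\le C_Ke^{-x}\big(1+(x+K)L^{-1/2}\big).
\end{align*}
Sum over the finite set $\calN_R$. The sum of the terms $(x+K)e^{-x}$ is
$Z_R^c+KW_R^c$, and the claim follows.
\end{proof}

\begin{proposition}[Approximation of the joint Laplace functional]\label{prop:laplace}
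Let $n_1,\dots,n_p$ be as in Theorem~\ref{thm:main}(iii), with $p\ge1$. Let
$\phi_1,\dots,\phi_p\in C_c^+(\R)$ vanish on $(-\infty,-A)$, and put
$Y:=\sum_a\langle\calE_{t,n_a},\phi_a\rangle$. For every random variable
$\zeta\in[0,1]$ that is measurable with respect to some $\calF_r$,
\[
\limsup_{t\to\infty}\Big|\E[\zeta e^{-Y}]
-\E\Big[\zeta\exp\Big\{-\sum_a\gamma^{c_a}_{K,L}(\phi_a)Z^{c_a}\Big\}\Big]\Big|
\le\eps_A(K,L).
\]
Here $\eps_A(K,L)$ does not depend on $\zeta$, depends on the $\phi_a$ only
through $A$, and satisfies
$\lim_{K\to\infty}\limsup_{L\to\infty}\eps_A(K,L)=0$.
\end{proposition}

\begin{proof}
A superscript $a$ refers to the pair $(t,n_a)$ and the function $\phi_a$.
Constants may depend on $p$. Take $R\ge r$ and put
\[
Y':=\sum_a\sum_{w\in\calN_{t-L}}Y_w^a,\qquad
p_v:=\E\Big[1-\exp\Big\{-\sum_a\sum_{w\succeq v}Y_w^a\Big\}\,\Big|\,\calF_R\Big]
\quad(v\in\calN_R).
\]
By Proposition~\ref{prop:barrier}, $\Pp(Y\ne Y')\le C_AK^{-2}$. By the
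branching property, $\E[e^{-Y'}\mid\calF_R]=\prod_v(1-p_v)$. Since
$p_v\le\sum_af_R^a(v)$, Proposition~\ref{prop:pairs} gives, for $t\ge2R$,
\[
\E\Big|\prod_v(1-p_v)-e^{-\sum_vp_v}\Big|\le\E\sum_vp_v^2\le C_KR^{-3/2}.
\]

Next we compare $p_v$ with $\sum_a\Lambda_v^a$. For numbers $y_i\in[0,1]$,
\[
0\le\sum_iy_i-\Big(1-\prod_i(1-y_i)\Big)\le\sum_{i<i'}y_iy_{i'} .
\]
Apply this to the numbers $1-e^{-Y_w^a}$ with $w\succeq v$. It shows that
$\sum_v(\sum_a\Lambda_v^a-p_v)$ is nonnegative. Its mean is at most the expected
number of pairs $(a,w)\ne(b,w')$ such that $Y_w^a>0$, $Y_{w'}^b>0$, and $w,w'$
have the same ancestor at time $R$. There are two kinds of pairs.

If $w\ne w'$, there are particles of $\calG^a$ and $\calG^b$, descending from
$w$ and $w'$, whose lineages separate during $[R,t-L]$. By
Lemma~\ref{lem:many-to-two} and Proposition~\ref{prop:pairs}, these pairs
contribute at most $C_K(R^{-1/2}+L^{-1/2})$.

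If $w=w'$, then $a\ne b$, say $n_a>n_b$. The type of $w$ is at most $n_b$, so
$w$ has a descendant in $\calG^a$ with at least $d=n_a-n_b\ge1$ mutations after
time $t-L$. By assumption, $d\to\infty$ or $n_a/t\to0$. In either case
$\Pp(P_L^a\ge d)\to0$, and by Lemma~\ref{lem:last} these pairs contribute
$o(1)$.

Combining the estimates so far,
\[
\limsup_{t\to\infty}\Big|\E[\zeta e^{-Y}]
-\E\Big[\zeta\exp\Big\{-\sum_a\sum_v\Lambda_v^a\Big\}\Big]\Big|
\le C_AK^{-2}+C_K(R^{-1/2}+L^{-1/2}).
\]
Now apply Proposition~\ref{prop:exponent} together with the inequality
$|e^{-x}-e^{-y}|\le1\wedge|x-y|$ for $x,y\ge0$. Let $R\to\infty$ and use
\eqref{eq:martingales}. The claim follows with
\[
\eps_A(K,L)=C_AK^{-2}+pe^{-K}+C_KL^{-1/2}
+\sum_a\E\big[1\wedge C_KL^{-1/2}Z^{c_a}\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c\in[0,c_*]$ and a sequence satisfying \eqref{eq:hyp}. Such a sequence
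exists; for $c=c_*$ take $n=\lfloor c_*t-\sqrt t\rfloor$.

\smallskip
\noindent\emph{Step 1: the limiting exponent.}
Apply Proposition~\ref{prop:laplace} with $p=1$ and $\zeta=1$. The
approximating quantity does not depend on $t$ and the error can be made
arbitrarily small. Hence $\E[e^{-\langle\calE_{t,n},\phi\rangle}]$ converges.
The variables $\langle\calE_{t,n},\phi\rangle$ are tight, by
Proposition~\ref{prop:barrier} and the bound $\E|\calG|\le C_K$. So the limit
is positive. The map $\gamma\mapsto\E[e^{-\gamma Z^c}]$ is a homeomorphism from
$[0,\infty)$ onto $(0,1]$. There is therefore a unique
$\gamma^c(\phi)\in[0,\infty)$ such that the limit equals
$\E[e^{-\gamma^c(\phi)Z^c}]$, and
\begin{equation}\label{eq:gamma}
\lim_{K\to\infty}\limsup_{L\to\infty}\big|\gamma^c_{K,L}(\phi)-\gamma^c(\phi)\big|=0 .
\end{equation}
By \eqref{eq:gamma}, $\gamma^c$ depends on the sequence only through $c$.
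Tightness also gives $\gamma^c(\delta\phi)\to0$ as $\delta\downarrow0$.

The change of variables $y\mapsto y+z$ in \eqref{eq:gammaKL} gives
$\gamma^c_{K,L}(\phi(\cdot+z))=e^z\gamma^c_{K+z,L}(\phi)$. Hence
\begin{equation}\label{eq:translation}
\gamma^c(\phi(\cdot+z))=e^z\gamma^c(\phi),\qquad z\in\R .
\end{equation}

\smallskip
\noindent\emph{Step 2: the exponent is not zero.}
Take $A=0$. Then $\E|\calG|=e^{\kappa t}\int_0^Ke^{y-K}q_t(K,y;n)\dd y$.
Restrict the integral to $[K-1,K]$. By Lemma~\ref{lem:ballot} and Fatou's lemma,
\[
\liminf_{t\to\infty}\E|\calG|\ge
e^{-1}\big(2K(K-1)/\sigma_c^2-C(1+2K)\big),
\]
which is positive for a large fixed $K$. Lemma~\ref{lem:many-to-two} and
Proposition~\ref{prop:pairs} give $\E|\calG|^2\le C_K$. By the Cauchy--Schwarz
inequality, $\calG$ is nonempty with probability bounded away from zero. A
good particle gives an atom of $\calE_{t,n}$ in $[0,K]$, so
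$\gamma^c\not\equiv0$.

\smallskip
\noindent\emph{Step 3: the decorated structure.}
By \eqref{eq:gammaKL}, $e^{-\gamma^c_{K,L}}$ is the Laplace functional of a
Poisson cluster process. The clusters are indexed by points $(y,j)$ of
intensity $2\sigma_c^{-2}(y+K)e^y\dd y$, and they are the finite point measures
appearing in the definition of $G^c$. This process is locally finite, since
$\gamma^c_{K,L}(\phi)<\infty$ for all $\phi$, and it is infinitely divisible.

By a diagonal argument over integers $A$, choose $L_i$ such that
$\eps_A(i,L_i)\to0$ for every $A$ as $i\to\infty$. Then
$\gamma^c_{i,L_i}(\phi)\to\gamma^c(\phi)$ for all $\phi\in C_c^+(\R)$. Since
$\gamma^c(\delta\phi)\to0$ as $\delta\downarrow0$, the corresponding processes
converge in law to a point process with Laplace functional $e^{-\gamma^c}$.

We use two classical facts \cite[Chapter~6]{Kallenberg83}. A limit in law of
infinitely divisible point processes is infinitely divisible. The Laplace
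exponent of such a process has the form
\[
\gamma^c(\phi)=\int\big(1-e^{-\langle\eta,\phi\rangle}\big)\,\calL(\mathrm d\eta)
\]
for a unique measure $\calL$ on nonzero locally finite point measures, and
$\calL(\eta(I)>0)<\infty$ for bounded $I$.

Let $T_z$ shift all atoms by $z$. Uniqueness and \eqref{eq:translation} give
$\calL(T_z\eta\in\cdot)=e^z\calL$. Thus $\calL(\eta([k,k+1))>0)$ is
proportional to $e^{-k}$, which is summable over $k\ge0$. It follows that
$\calL$-almost every $\eta$ has a largest atom $M(\eta)$, and that
$C_c:=\calL(M>0)$ is finite. For every measurable set $H$ of point measures,
\[
\calL(M>x,\ T_{-M}\eta\in H)=e^{-x}\calL(M>0,\ T_{-M}\eta\in H).
\]
By Step 2, $C_c>0$. Let $\calD_c$ have the law of $T_{-M}\eta$ under
$\calL(\,\cdot\mid M>0)$. Then
\[
\gamma^c(\phi)=C_c\int_\R e^{-x}
\big(1-\E[e^{-\langle\calD_c,\phi(\cdot+x)\rangle}]\big)\dd x .
\]
So $\E[e^{-\gamma^c(\phi)Z^c}]$ is the Laplace functional of
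$\DPP(C_cZ^ce^{-x}\dd x,\calD_c)$. This proves the vague convergence in (i).

\smallskip
\noindent\emph{Step 4: the maximum.}
An atom of $\calE_{t,n}$ above $K$ comes from a particle that is high for $A=0$
and not good. Proposition~\ref{prop:barrier} gives
\begin{equation}\label{eq:upper}
\Pp\big(\calE_{t,n}((K,\infty))>0\big)\le CK^{-2}
\qquad\text{for all admissible $(t,n)$ and $K\ge1$.}
\end{equation}
The limit process has no fixed atoms, so $\Pp(\calE_{t,n}((x,K])=0)$ converges
to the corresponding probability for the limit. Letting $K\to\infty$ proves
\eqref{eq:max}.

\smallskip
\noindent\emph{Step 5: the case $c=0$.}
If $n=o(t)$, then $\mu_{t,n}\ge e^t$ for large $t$, so \eqref{eq:hyp} holds with
$c=0$, and $\theta\to\sqrt2$. The Gaussian tail asymptotic in
\eqref{eq:centering} gives
$m_{t,n}^2=\widetilde m_{t,n}^2-2t\log(2\sqrt\pi)+o(t)$, that is,
\begin{equation}\label{eq:twocenterings}
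m_{t,n}=\widetilde m_{t,n}-\frac{\log(2\sqrt\pi)}{\sqrt2}+o(1).
\end{equation}
Take $n\equiv0$, for which $\widetilde m_{t,0}=m_t+o(1)$. By
\eqref{eq:standard}, $\calE_{t,0}$ converges to a decorated Cox process with
intensity $2\sqrt\pi\,C^*Z_\infty e^{-x}\dd x=\sqrt{2\pi}\,C^*Z^0e^{-x}\dd x$,
whose decoration is $\calD$ dilated by $\sqrt2$. This determines $\gamma^0$, by
Step 1, and hence $\calL$. Part (ii) follows.

\smallskip
\noindent\emph{Step 6: several types.}
Proposition~\ref{prop:laplace} and \eqref{eq:gamma} give
\[
\E\Big[\zeta\prod_ae^{-\langle\calE_{t,n_a},\phi_a\rangle}\Big]\longrightarrow
\E\Big[\zeta\prod_ae^{-\gamma^{c_a}(\phi_a)Z^{c_a}}\Big].
\]
By approximation in $L^1$, this extends to every bounded $\zeta$ that is
measurable with respect to $\sigma(\bigcup_r\calF_r)$. Taking for $\zeta$ a
function of $(Z^{c_1},\dots,Z^{c_p})$ proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sublinear}]
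The statement for type $n$ follows from Theorem~\ref{thm:main}(i)--(ii),
\eqref{eq:twocenterings} and $\theta\to\sqrt2$.

For large $t$, every pair $(t,j)$ with $j<n$ is admissible and has
$\theta_{t,j}\ge1$. By \eqref{eq:centering},
\[
\frac{\Pp(B_t>m_{t,j})}{\Pp(B_t>m_{t,n})}=\frac{\mu_{t,n}}{\mu_{t,j}}
\ge\Big(\frac{\alpha t}n\Big)^{n-j}.
\]
The logarithmic derivative of $m\mapsto\Pp(B_t>m)$ is bounded on
$[\sqrt t,Ct]$. Hence $m_{t,n}-m_{t,j}\ge(n-j)\log(\alpha t/n)/C$. Fix $x$. By
\eqref{eq:upper}, for large $t$ the probability that a particle of type less
than $n$ lies above $m_{t,n}-x$ is at most
$C\sum_{d\ge1}(d\log(\alpha t/n))^{-2}$, which tends to zero. So lower types do
not affect the limit.

Finally put $\ell:=\log((\alpha t)^n/n!)-\frac32\log t$, which is $o(t)$. Then
\[
\widetilde m_{t,n}=\sqrt2t\sqrt{1+\ell/t}
=\sqrt2t+\frac\ell{\sqrt2}-(1+o(1))\frac{\ell^2}{4\sqrt2\,t}.
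\]
For $n\ge1$, $\ell=n\log(e\alpha t/n)+O(\log t)$. Thus $\ell=o(\sqrt t)$ if and
only if $n=o(\sqrt t/\log t)$, which is \eqref{eq:expansion}. For fixed $n$,
lowering the centering by $\log(\alpha^n/n!)/\sqrt2$ multiplies the intensity
by $\alpha^n/n!$, which gives \eqref{eq:conjecture}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
If $\mu_{t,n}/t\to\infty$, then $n/t$ is bounded. Apply \eqref{eq:max} along
subsequences on which $n/t$ converges, and let $x\to-\infty$.

Conversely, suppose that $\mu_{t,n}/t$ is bounded along a sequence. Write
$\lambda_*=\lambda_{c_*}$ and $b_t=c_*t-\frac3{2\lambda_*}\log t$. We claim that
$n\ge b_t-O(1)$. We may assume $n<c_*t$. Then $\mu_{t,n}=e^{tg(n/t)}\pi_n$ gives
$tg(n/t)\le\frac32\log t+O(1)$. By concavity $g(c)\ge1-c/c_*$ on $[0,c_*]$, so
$c_*t-n=O(\log t)$. Since $g'(c_*)=-\lambda_*$, we get
$tg(n/t)=\lambda_*(c_*t-n)+o(1)$, and the claim follows.

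Let $J_t^*$ be the largest type present at time $t$, a nondecreasing function
of $t$. We have $V_u^{c_*}(s)=-\lambda_*(J_u(s)-c_*s)$. By \eqref{eq:tight}
there is $M$ such that $\Pp(J_t^*\le b_t+M)\ge1/2$ for all large $t$. Choose
$R$ so large that $b_{t-R}+M<n$ eventually. With probability
$e^{-(1+\alpha)R}$ there is no branching before time $R$, and given this event
$J_t^*$ has the law of $J_{t-R}^*$. Hence
$\Pp(\calN_t^n=\emptyset)\ge e^{-(1+\alpha)R}/2$ for large $t$ along the
sequence.
\end{proof}

\section{Discussion}
\label{sec:discussion}

A single centering covers all regimes because the relevant cost is always the
same. Keeping the bridge \eqref{eq:bridge} above a barrier has probability of
order $1/t$, so the front sits where the expected number of particles is $t$.
The mutations enter the ballot estimate through the variance $\rho\lambda^2$.
This tends to zero when $n=o(t)$, which explains why the standard limit
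persists throughout the sublinear range.

For $0<c<c_*$ the mutations contribute a positive part of the variance. The
proof of Lemma~\ref{lem:parameters} then gives
\[
m_{t,n}=t\sqrt{2g(n/t)}-\frac2{\theta_c}\,(1+o(1))\log t .
\]
The coefficient $2$ is the value for $d=2$ of the coefficient $(d+2)/2$ found
in \cite{BZ24}. In the original spatial scale the cluster centers have
intensity proportional to $e^{-\theta_cx}$, and $\theta_c\neq\sqrt2$ unless
$c\in\{0,e\alpha\}$.

At $c=c_*$ the coordinate $V^{c_*}$ depends only on the type. Each cluster in
\eqref{eq:gammaKL} is then supported on one point, so $\gamma^{c_*}$ is additive
over test functions with disjoint supports. It follows that $\calD_{c_*}$ is a
random multiple of $\delta_0$.

Two natural cases are not treated here. One is the joint law of types $n$ and
$n+1$ when $n/t\to c>0$, where a single cluster may contain both types. The
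other is the window in which $\mu_{t,n}/t$ stays bounded, where by
Proposition~\ref{prop:range} the type is absent with probability bounded away
from zero.

\end{document}
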